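\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\sclr}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{slln}{Kolmogorov's strong law}

\begin{document}

\title[Exit time from a cone and the law of large numbers]
{On the exit time from a cone: a proof by the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garbit and Raschel proved that the probability for a random walk to remain in a
convex cone during $n$ steps decays at an exponential rate given by the minimum
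of the Laplace transform on the dual cone. We give a short proof of their
theorem, in its full generality. It rests on a single time-dependent change of
measure and on the strong law of large numbers. After a truncation, the same
argument gives the rate without any moment assumption.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General context}

Given a random walk $(S_n)_{n\geq0}$ in $\RR^d$ started at $x$ and a cone $K$,
consider the exit time
\begin{equation*}
  \tau_K:=\inf\{n\geq1: S_n\notin K\}
\end{equation*}
and the non-exit probability
\begin{equation}
\label{eq:nonexit}
  \PP^x[\tau_K>n].
\end{equation}
When the steps are uniform on a finite set, \eqref{eq:nonexit} is the proportion
of paths of length $n$ that are confined to $K$, which explains its role in
enumerative combinatorics.

For centered walks, Garbit \cite{Ga07} showed that the decay of
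\eqref{eq:nonexit} is subexponential, and Denisov and Wachtel \cite{DeWa15}
found its exact asymptotics. With a drift, exact asymptotics are known in
special situations, see for instance Duraj \cite{Du14} and Nguyen and Wachtel
\cite{NgWa26}. The exponential rate was determined for all positions of the
drift by Garbit and Raschel \cite{GaRa16}, who thereby settled a conjecture of
Johnson, Mishna and Yeats \cite{JoMiYe13}. In an orthant, Garbit \cite{Ga14}
went on to study walks whose Laplace transform has no minimum on the dual cone.
Later, Garbit and Raschel \cite{GaRa23} gave a shorter proof of their theorem
under an additional hypothesis. Both of their proofs go through Brownian motion.

\begin{quote}
{\it Our purpose is to prove the theorem of \cite{GaRa16}, under its original
hypotheses, with the strong law of large numbers as the only limit theorem.}
\end{quote}

\subsection{Preliminary discussion}

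Write $\mu$ for the law of the increments. Its Laplace transform and the dual
cone of $K$ are
\begin{equation*}
  L(z):=\int_{\RR^d}e^{\sclr{z}{y}}\mu(\dd y),\qquad
  K^*:=\{z\in\RR^d:\sclr{z}{y}\geq0\text{ for all }y\in K\}.
\end{equation*}
If $z\in K^*$ and $n\geq1$, then $e^{\sclr{z}{S_n}}\geq1$ on $\{\tau_K>n\}$. As
in \cite{GaRa16}, taking expectations gives
\begin{equation}
\label{eq:upper}
  \PP^x[\tau_K>n]\leq e^{\sclr{z}{x}}L(z)^n,\quad\forall z\in K^*.
\end{equation}
The whole problem is to find a matching lower bound.

The argument of \cite{GaRa16} begins with an exponential change of measure at
the point $x^*$ where $L$ is minimal on $K^*$. Unless $x^*=0$, the new drift
lies on the boundary of $K$ and the new walk still leaves the cone almost
surely. One is thus left with a vanishing probability, which is estimated in
\cite[Section 5]{GaRa16} in three stages. A study of possibly degenerate
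Gaussian laws and the central limit theorem first produce a block of steps that
moves the walk inwards. This block is then repeated $\lfloor\sqrt n\rfloor$
times, by induction and the Markov property. Finally, the rest of the path is
controlled by the functional central limit theorem, a small-ball property of
Brownian motion and a compactness argument. The proof in
\cite[Subsection 2.2]{GaRa23} assumes that $\PP^0[\tau_K>k,S_k=y]>0$ for some
$k$ and some interior point $y$, which excludes steps with a density. This
removes the first stage and the compactness argument, but the repetition of
blocks and the Brownian approximation remain.

We avoid all three stages by changing the law of the $k$-th step at a point
$z_k$ that tends to $x^*$ \emph{slowly}. The $k$-th step receives an additional
inward drift of order $k^{-1/3}$. After $n$ steps these drifts add up to the
order $n^{2/3}$, which exceeds the fluctuations, so that the new walk stays in
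the cone \emph{forever} with positive probability. As $z_k\to x^*$, the
exponential cost of the change of measure is still $L(x^*)$.

The ingredients of this argument have precedents. Pairing a change of measure
with a law of large numbers is the usual way to the lower bound in Cram\'er's
theorem \cite[Section 2.2]{DeZe98}. Time-dependent changes of measure are a
known tool for moving boundaries in dimension one, see \cite{AuKrSa15} and its
references. For a fixed drift interior to $K$, the positivity of the probability
of never leaving the cone is derived from the strong law in
\cite[Subsection 3.4]{GaRa23}, and our first step ends in the same way. What we
add is the choice of the sequence $(z_k)$, which makes that easy argument work
wherever the drift lies.

\subsection{Cones and random walks considered}

Let $K$ be a closed convex cone whose interior $K^o$ is not empty. Note that
$K+K\subset K$. We fix $v\in K^o$ and put $K_t:=K+tv$ for $t\geq0$. The
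hypotheses of \cite{GaRa16} are the following:
\begin{enumerate}[label=(H\arabic*),ref={\rm (H\arabic*)}]
\item\label{H1} No linear hyperplane has full $\mu$-measure.
\item\label{H2} The function $L$ is finite on an open set $V\subset\RR^d$, and
its restriction to $K^*\cap V$ attains its minimum at some point $x^*$.
\end{enumerate}
We also consider a geometric condition, which is shown in \cite{GaRa16} to be
equivalent to \ref{H2} when \ref{H1} holds and $L$ is finite everywhere:
\begin{enumerate}[label=(H\arabic*'),ref={\rm (H\arabic*')},start=2]
\item\label{H2bis} For every $u\in K^*\setminus\{0\}$, the set
$\{y:\sclr{u}{y}>0\}$ has positive $\mu$-measure.
\end{enumerate}

\subsection{Main results}

The statement to be proved is \cite[Theorem 1]{GaRa16}.

\begin{theorem}[Garbit and Raschel]
\label{thm:main}
Under \ref{H1} and \ref{H2}, there exists $\delta\geq0$ such that
\begin{equation*}
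  \lim_{n\to\infty}\PP^x[\tau_K>n]^{1/n}=L(x^*),\quad\forall x\in K_\delta.
\end{equation*}
\end{theorem}

The criterion for an explicit $\delta$ and the applications to lattice paths
given in \cite{GaRa16} are deduced there from this statement, so we do not
return to them.

Since our change of measure varies from step to step, it can also truncate the
increments at a growing level. This gives the following complement, in which $L$
may be infinite everywhere except at the origin.

\begin{theorem}
\label{thm:general}
Under \ref{H2bis} alone, there exists $\delta\geq0$ such that
\begin{equation*}
  \lim_{n\to\infty}\PP^x[\tau_K>n]^{1/n}=\inf_{K^*}L,\quad\forall x\in K_\delta.
\end{equation*}
\end{theorem}

The example of \cite[Section 4]{GaRa16} shows that \ref{H2bis} cannot be
dropped.

\subsection{Plan of the paper}

Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}.
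Section \ref{sec:general}, on which that proof does not depend, is devoted to
Theorem \ref{thm:general}.

\section{Proof of the main result}
\label{sec:proof}

We recall two classical tools in Subsection \ref{subsec:tools}, find the
direction from which to approach $x^*$ in Subsection \ref{subsec:drift}, and
conclude in Subsection \ref{subsec:proof}. In this section \ref{H1} and \ref{H2}
are in force, and $\rho:=L(x^*)$.

\subsection{Cram\'er's formula and the strong law}
\label{subsec:tools}

Let $X_1,X_2,\ldots$ be the coordinate maps on the space of sequences in
$\RR^d$, and let $T_n:=X_1+\cdots+X_n$. We realize the walk started at $x$ as
$S_n=x+T_n$, the $X_k$ being independent with law $\mu$.

Being finite on the open set $V$, the Laplace transform is smooth there and can
be differentiated under the integral sign. Hence, for $z\in V$, the probability
measure
\begin{equation*}
  \mu_z(\dd y):=L(z)^{-1}e^{\sclr{z}{y}}\mu(\dd y)
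\end{equation*}
has mean $m(z):=\nabla L(z)/L(z)$ and second moment
$\int|y|^2\mu_z(\dd y)=\Delta L(z)/L(z)$. Both are continuous in $z$.

Given points $z_1,z_2,\ldots$ of $V$, let $\QQ$ be the product measure under
which $X_k$ has law $\mu_{z_k}$. Multiplying the identities
$\mu(\dd y_k)=L(z_k)e^{-\sclr{z_k}{y_k}}\mu_{z_k}(\dd y_k)$ for $k\leq n$ yields
Cram\'er's formula
\begin{equation}
\label{eq:cramer}
  \PP^x[\tau_K>n]=\EE_{\QQ}[D_n;\ x+T_1,\ldots,x+T_n\in K],
  \qquad D_n:=\prod_{k=1}^nL(z_k)e^{-\sclr{z_k}{X_k}}.
\end{equation}

Our second tool is \cite[Chapter IV, Section 3, Theorem 2]{Sh96}. For random
vectors we apply it to each coordinate.

\begin{slln}
Let $(\xi_k)_{k\geq1}$ be independent, square-integrable real random variables,
and let $0<b_n\uparrow\infty$. If $\sum_k\operatorname{Var}(\xi_k)/b_k^2<\infty$,
then $b_n^{-1}\sum_{k=1}^n(\xi_k-\EE[\xi_k])\to0$ almost surely.
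\end{slln}

\subsection{The drift near the minimum point}
\label{subsec:drift}

We start with the usual first-order condition for a minimum on a cone, which is
also used in \cite[Subsection 2.2]{GaRa16}.

\begin{lemma}
\label{lem:first_order}
Let $F$ be differentiable at $z\in K^*$. If the restriction of $F$ to $K^*$ has
a local minimum at $z$, then $\nabla F(z)\in K$ and $\sclr{\nabla F(z)}{z}=0$.
\end{lemma}

\begin{proof}
If $u\in K^*$ or $u=-z$, then $z+tu\in K^*$ for $t\in[0,1]$, and so
$\sclr{\nabla F(z)}{u}\geq0$. The choices $u=\pm z$ give the orthogonality.
Letting $u$ run through $K^*$ gives $\nabla F(z)\in(K^*)^*$, and $(K^*)^*=K$
because $K$ is a closed convex cone \cite[Theorem 14.1]{Ro70}.
\end{proof}

The next lemma shows that a small displacement of $x^*$ moves the drift inside
the cone.

\begin{lemma}
\label{lem:inward}
There exist $w\in\RR^d$ and $c>0$ such that, for all $t\in[0,c]$,
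\begin{equation*}
  x^*+tw\in V\quad\text{and}\quad m(x^*+tw)\in K_t.
\end{equation*}
\end{lemma}

\begin{proof}
By \ref{H1}, the Hessian matrix $H$ of $L$ at $x^*$ satisfies
\begin{equation*}
  \sclr{u}{Hu}=\int_{\RR^d}\sclr{u}{y}^2e^{\sclr{x^*}{y}}\mu(\dd y)>0,
  \quad\forall u\neq0.
\end{equation*}
We may therefore define $w$ by $Hw=2\rho v$. As $t\downarrow0$,
\begin{equation*}
  \nabla L(x^*+tw)-tL(x^*+tw)v=\nabla L(x^*)+t(\rho v+o(1)).
\end{equation*}
Since $\nabla L(x^*)\in K$ by Lemma \ref{lem:first_order} and $\rho v\in K^o$,
the right-hand side lies in $K$ for all small $t\geq0$. It remains to divide by
$L(x^*+tw)$.
\end{proof}

Observe that we invert the Hessian of $L$, and not that of $\log L$, which is a
covariance matrix and may be singular under \ref{H1}. This is why walks with
steps in an affine hyperplane need no separate treatment.

\subsection{Proof of Theorem \ref{thm:main}}
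\label{subsec:proof}

The upper bound is \eqref{eq:upper} with $z=x^*$. For the lower bound, take $w$
and $c$ from Lemma \ref{lem:inward} and set
\begin{equation}
\label{eq:choice}
  t_k:=ck^{-1/3},\qquad b_n:=t_1+\cdots+t_n\geq cn^{2/3}.
\end{equation}
Let $\QQ$ and $D_n$ be associated with the points $z_k:=x^*+t_kw$. These points
lie on a compact segment in $V$, so $\sup_k\EE_{\QQ}[|X_k|^2]<\infty$.

\medskip
\noindent\emph{First step: under $\QQ$, the walk can stay in the cone forever.}
By Lemma \ref{lem:inward},
\begin{equation*}
  \EE_{\QQ}[T_n]=m(z_1)+\cdots+m(z_n)\in K+b_nv.
\end{equation*}
Put $M_n:=T_n-\EE_{\QQ}[T_n]$. Since $\sum_nb_n^{-2}<\infty$, the strong law
gives $M_n/b_n\to0$, $\QQ$-almost surely. As $v\in K^o$, it follows that,
$\QQ$-almost surely,
\begin{equation*}
  T_n\in K+b_n(v+M_n/b_n)\subset K\quad\text{for all large }n.
\end{equation*}
For each of the finitely many other indices $n$, the point
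$\delta v+T_n=\delta(v+T_n/\delta)$ belongs to $K$ once $\delta$ is large
enough. The union of the events
\begin{equation*}
  A_\delta:=\{\delta v+T_n\in K\text{ for all }n\geq1\},\qquad\delta=1,2,\ldots,
\end{equation*}
thus has $\QQ$-probability one. We fix $\delta$ such that $\QQ[A_\delta]>0$.

\medskip
\noindent\emph{Second step: the cost of the change of measure.}
Under $\QQ$, the variables $\sclr{z_k}{X_k}$ are independent and have bounded
variances. Their means $\sclr{z_k}{m(z_k)}$ converge to $\sclr{x^*}{m(x^*)}$,
which is zero by Lemma \ref{lem:first_order}. The strong law, now with the
normalization $n$, shows that $\frac1n\sum_{k=1}^n\sclr{z_k}{X_k}\to0$. Since
$L(z_k)\to\rho$, we obtain
\begin{equation*}
  \lim_{n\to\infty}D_n^{1/n}=\rho,\quad\QQ\text{-almost surely}.
\end{equation*}
Let $x\in K_\delta$ and $0<r<\rho$. On $A_\delta$, all the points $x+T_n$ belong
to $K$, so \eqref{eq:cramer} gives
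\begin{equation}
\label{eq:lower}
  \PP^x[\tau_K>n]\geq\EE_{\QQ}[D_n;A_\delta]
  \geq r^n\,\QQ[A_\delta\cap\{D_n\geq r^n\}].
\end{equation}
The last probability converges to $\QQ[A_\delta]>0$. Hence
$\liminf_n\PP^x[\tau_K>n]^{1/n}\geq r$ for every $r<\rho$, which proves Theorem
\ref{thm:main}.\qed

\section{The case of random walks without moments}
\label{sec:general}

We now assume \ref{H2bis} only, and put $\rho:=\inf_{K^*}L$. As is customary in
proofs of Cram\'er's theorem \cite[Section 2.2]{DeZe98}, we truncate the
increments. The points $z_k$ are then found by minimizing a perturbation of the
truncated Laplace transform.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:upper}, only the lower bound has to be proved. The functions
\begin{equation*}
  f_R(u):=\int_{|y|\leq R}\max\{\sclr{u}{y},0\}\,\mu(\dd y)
\end{equation*}
are continuous in $u$ and non-decreasing in $R$. By \ref{H2bis}, the open sets
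$\{f_R>0\}$ cover the compact set $\{u\in K^*:|u|=1\}$, so one of them contains
it. By homogeneity, there are thus $R,a>0$ such that $f_R(z)\geq a|z|$ on $K^*$.
We may assume that $\mu(\{|y|\leq R\})>0$. With $R_k:=Rk^{1/10}$, we get
\begin{equation*}
  L_k(z):=\int_{|y|\leq R_k}e^{\sclr{z}{y}}\mu(\dd y)\geq f_R(z)\geq a|z|,
  \quad\forall z\in K^*.
\end{equation*}
Each $L_k$ is positive and smooth on $\RR^d$.

Choose $c>0$ with $4c|v|\leq a$, and define $t_k$ and $b_n$ by
\eqref{eq:choice}. On $K^*$,
\begin{equation*}
  F_k(z):=L_k(z)-2t_k\sclr{v}{z}\geq L_k(z)/2\geq a|z|/2,
\end{equation*}
while $F_k(0)\leq1$. So $F_k$ attains its minimum on $K^*$ at a point $z_k$,
which satisfies $|z_k|\leq2/a$ and $\rho_k:=L_k(z_k)\leq2$. Because $(z_k)$ is
bounded, the numbers $\rho_k\geq L_1(z_k)$ stay away from zero. Moreover, along
any subsequence on which $z_k$ converges to some $z\in K^*$, Fatou's lemma gives
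$\liminf\rho_k\geq L(z)\geq\rho$. Therefore
\begin{equation}
\label{eq:fatou}
  \liminf_{k\to\infty}\rho_k\geq\rho.
\end{equation}

Let $\QQ$ be the product measure under which $X_k$ has law
\begin{equation*}
  \nu_k(\dd y):=\rho_k^{-1}e^{\sclr{z_k}{y}}\mathbf 1_{\{|y|\leq R_k\}}\mu(\dd y).
\end{equation*}
Its mean is $m_k=\nabla L_k(z_k)/\rho_k$, and Lemma \ref{lem:first_order}
applied to $F_k$ shows that
\begin{equation*}
  m_k\in K+\frac{2t_k}{\rho_k}v\subset K_{t_k}
  \quad\text{and}\quad
  \sclr{z_k}{m_k}=\frac{2t_k}{\rho_k}\sclr{z_k}{v}\longrightarrow0.
\end{equation*}
Furthermore, $|X_k|\leq R_k$ under $\QQ$, and $R_k^2/b_k^2=O(k^{-17/15})$ is
summable. The first step of Subsection \ref{subsec:proof} therefore applies and
provides $\delta$ with $\QQ[A_\delta]>0$.

As for the second step, put $D_n:=\prod_{k=1}^n\rho_ke^{-\sclr{z_k}{X_k}}$.
Since $(z_k)$ is bounded and $\sum_kR_k^2/k^2<\infty$, the strong law and
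\eqref{eq:fatou} give $\liminf_nD_n^{1/n}\geq\rho$, $\QQ$-almost surely. Since
$\mu(\dd y)\geq\rho_ke^{-\sclr{z_k}{y}}\nu_k(\dd y)$, formula \eqref{eq:cramer}
holds with $\geq$ in place of equality. Thus \eqref{eq:lower} is valid for all
$x\in K_\delta$ and $0<r<\rho$, and the probability on its right-hand side again
tends to $\QQ[A_\delta]>0$. Taking $n$-th roots and letting $n\to\infty$, then
$r\uparrow\rho$, finishes the proof.
\end{proof}

\end{document}
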